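\documentclass[onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Condensation in stochastic chains with harmonic and FPUT potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recent simulations of a chain of $21$ particles, hopping on $\Z$ through three regions at different temperatures, showed clustering in the hot region for harmonic interactions, but not for Fermi-Pasta-Ulam-Tsingou (FPUT) interactions. We analyze this model rigorously as the number $N$ of particles diverges, for a class of convex potentials containing both. For the reversible dynamics we obtain the exact profiles of positions and jump intensities. With thin thermal layers there is a sharp transition: above a critical temperature of the hot bath, a positive fraction of the particles condenses behind the pinned end and forms a Brownian excursion of width $\sqrt N$. For the dynamics without detailed balance, we bound the stationary state between two explicit Gibbs measures for every $N$, and we prove condensation under an explicit condition. Under both dynamics the FPUT chain also condenses once the bath is hot enough.
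\end{abstract}

\maketitle

\section{Introduction}

One-dimensional chains in contact with heat baths are a standard testing ground for nonequilibrium statistical mechanics \cite{LLP,Dhar}. Their stationary density can be far from uniform \cite{GR}, and for anharmonic forces it is mostly known from simulations. When the temperature depends on position, even the stationary law of a single particle is sensitive to the details of the kinetics \cite{Landauer}.

Cirillo, Colangeli, Giberti and Rondoni \cite{CCGR} proposed a lattice chain in a stepwise temperature field, with one reversible and one irreversible dynamics. In simulations with $N=21$ they found that harmonic chains cluster in the hot region, just outside the pinned end, whereas FPUT chains stay close to mechanical equilibrium. They left the analytical study of these profiles open, and we know of no later treatment. Here we determine whether the clustering survives as $N\to\infty$, how many particles it involves, and why the two potentials behave differently.

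For the reversible dynamics we find the limiting profiles, the exact condensation threshold and the shape of the condensate (Theorems \ref{t:rev} and \ref{t:local}). The mechanism has equilibrium precedents. A Gaussian polymer near a potential step can split into a coil and a stretched stem \cite{SKL}. Profiles with corners or flat pieces were derived for interfaces with one-body or pinning potentials in Refs.~\cite{FS,BFO}. Large deviations for walks whose step law changes across a hyperplane were studied in Ref.~\cite{DE}, and the dominance of a single long excursion is familiar from wetting models \cite{CGZ}. In the present model the bond weights depend on both endpoints and are not normalized, so we give a direct proof.

For the irreversible dynamics no formula for the stationary state is available. We observe that this dynamics preserves order, and we construct a pair energy whose Gibbs measure dominates the stationary state (Theorem \ref{t:comp}). The coupling technique is that of Holley \cite{Holley,Liggett}; the new ingredient is the energy. It yields condensation out of equilibrium (Theorem \ref{t:irr}), including for one of the parameter sets of Ref.~\cite{CCGR}. For this dynamics our condition is sufficient, and we do not determine the exact threshold.

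Section \ref{s:model} recalls the model. Section \ref{s:macro} proves a limit theorem, which Sec.~\ref{s:stat} applies to both dynamics and then to the two potentials. Section \ref{s:concl} contains the conclusions.

\section{The model}
\label{s:model}

Let $n=N+1$ and let $a$ be a positive integer. The moving particles have positions $\bx=(x_1,\dots,x_N)\in\Z^N$. We choose the origin so that the pinned particles are at $x_0=0$ and $x_n=an$. The Hamiltonian is
\begin{equation}
H(\bx)=\sum_{k=0}^{n-1}V(x_{k+1}-x_k).
\end{equation}
We assume that $V:\Z\to[0,\infty)$ is convex, that $V(a+r)=V(a-r)$, and that $V(r)/|r|\to\infty$ as $|r|\to\infty$. This covers
\begin{equation}
V(r)=\frac{g_2}{2}(r-a)^2+\frac{g_4}{4}(r-a)^4,\qquad g_2>0,
\end{equation}
in the harmonic case $g_4=0$ and in the FPUT case $g_4>0$.

Given $\delta\in[0,an/2]$, the lattice is divided into the regions $L=\{x\le\delta\}$, $R=\{x\ge an-\delta\}\setminus L$, and the remainder $B$. The inverse temperature $\beta(x)$ equals $\beta_i$ in region $i$. As in the simulations of Ref.~\cite{CCGR}, the left bath is the hottest:
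\[
0<\beta_L<\beta_B\le\beta_R .
\]
We let $n\to\infty$ with $\delta/n\to d\in[0,a/2]$. Layers of fixed width have $d=0$. We write $N_i$ for the number of indices $0\le k<n$ with $x_k$ in region $i$. The letters $c,C$ denote positive constants independent of $n$.

\subsection{Reversible dynamics}

Let $\bx^{j,\pm}$ be obtained from $\bx$ by replacing $x_j$ with $x_j\pm1$. In the first dynamics this jump has rate $c_j^\pm(\bx)=\min\{1,\pi(\bx^{j,\pm})/\pi(\bx)\}$, where
\begin{equation}
\pi(\bx)\propto\prod_{k=0}^{n-1}
\exp\Big[-\frac{\beta(x_k)+\beta(x_{k+1})}{2}\,V(x_{k+1}-x_k)\Big].
\label{pi}
\end{equation}
The stationary state is $\pi$. The jump intensity of particle $j$ is $c_j=c_j^++c_j^-$.

\subsection{Irreversible dynamics}

The second dynamics uses the temperature of the departure site:
\begin{equation}
c_j^\pm(\bx)=\min\big\{1,e^{-\beta(x_j)[H(\bx^{j,\pm})-H(\bx)]}\big\}.
\label{irr}
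\end{equation}
Here the existence of a stationary state is part of what must be proved.

\section{Macroscopic profiles}
\label{s:macro}

Both dynamics will lead to measures of the form
\[
\mathbb P_K(\bx)=\frac1Z\prod_{k=0}^{n-1}K(x_k,x_{k+1}),\qquad Z=K^n(0,an),
\]
where $K^n$ is a matrix power. We call $K$ \emph{admissible} if it has the following three properties, with $w_\pm$, $w_i$ and $\mu_1$ independent of $n$.

(K1) $0<w_-(y-x)\le K(x,y)\le w_+(y-x)$, and $\sum_r w_+(r)e^{A|r|}<\infty$ for all $A$.

(K2) $K(x,y)=w_i(y-x)$ when $x$ and $y$ both lie in region $i$, with $w_-\le w_i\le w_+$.

To state the third, put $\Lambda_i(\lambda)=\log\sum_r w_i(r)e^{\lambda r}$. This function is strictly convex and its derivative has range $\mathbb R$. Let $\lambda_*$ be the minimizer of $\Lambda_L$, and let $\mu_c=\Lambda_L(\lambda_*)$.

(K3) For some $\mu_1<\mu_c$ we have $\Lambda_B(\lambda_*),\Lambda_R(\lambda_*)\le\mu_1$ and
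\[
\sum_yK(x,y)e^{\lambda_*(y-x)}\le
\begin{cases}e^{\mu_c},&x\in L,\\ e^{\mu_1},&x\notin L.\end{cases}
\]

We now define the limiting profile. For $\mu\ge\min\Lambda_i$, let $\lambda_i(\mu)$ be the largest solution of $\Lambda_i(\lambda)=\mu$, and let $v_i(\mu)=\Lambda_i'(\lambda_i(\mu))$. Then $v_i$ increases continuously from $0$ to $\infty$, and $\lambda_i$ is concave with $\lambda_i'=1/v_i$. The parameter $\mu$ plays the role of a chemical potential, and $v_i$ is the mean spacing in region $i$. With the widths $\ell_L=\ell_R=d$ and $\ell_B=a-2d$, set
\begin{equation}
T(\mu)=\sum_{i:\,\ell_i>0}\frac{\ell_i}{v_i(\mu)},\qquad
\bar\mu=\min\{\mu\ge\mu_c:T(\mu)\le1\},\qquad
\theta=1-T(\bar\mu).
\label{mubar}
\end{equation}
Since $v_L(\mu_c)=0$, the case $\bar\mu=\mu_c$ requires $d=0$. If $\bar\mu>\mu_c$, then $\theta=0$.

Let $\varphi:[0,1]\to[0,a]$ be the continuous function that vanishes on $[0,\theta]$ and then crosses $[0,d]$, $[d,a-d]$ and $[a-d,a]$ with slopes $v_L(\bar\mu)$, $v_B(\bar\mu)$ and $v_R(\bar\mu)$. Intervals of zero width are omitted. Finally, put $\rho_i=\ell_i/v_i(\bar\mu)$ for $i=B,R$, and $\rho_L=1-\rho_B-\rho_R$.

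\begin{proposition}
\label{p:shape}
Let $K$ be admissible and $\eps>0$. There is $c>0$ such that, for large $n$, with $\mathbb P_K$-probability at least $1-e^{-cn}$,
\begin{equation}
\max_k|x_k/n-\varphi(k/n)|\le\eps,\qquad \max_i|N_i/n-\rho_i|\le\eps .
\label{shape}
\end{equation}
Moreover, $\max_k|\langle x_k\rangle/n-\varphi(k/n)|\to0$.
\end{proposition}

\begin{proof}
Inside an integral, a triple $\eta=(\eta_L,\eta_B,\eta_R)$ stands for the step function with these values on $(-\infty,d)$, $(d,a-d)$ and $(a-d,\infty)$. Let $i(z)$ be the region of site $z$.

\emph{Step 1: upper bound on path weights.} Suppose that $m_L\ge\mu_c$, $m_B,m_R\ge\mu_1$, and $\Lambda_i(\eta_i)\le m_i$ for each $i$. We claim that, uniformly in $x,y$ and $k\le n$,
\begin{equation}
\sum_{z_0=x,z_1,\dots,z_k=y}\ \prod_{j<k}K(z_j,z_{j+1})e^{-m_{i(z_j)}}
\le\exp\Big[-n\int_{x/n}^{y/n}\eta+o(n)\Big].
\label{upper}
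\end{equation}
Let $D(z)$ be the distance from $z$ to the nearest site of another region. For large $M$ define $h>0$ by $h(0)=1$ and
\[
\log\frac{h(z+1)}{h(z)}=g(z):=\lambda_*+(\eta_{i(z)}-\lambda_*)\min\{1,D(z)/M\}.
\]
The function $g$ is bounded and has Lipschitz constant $O(1/M)$. By (K1) and dominated convergence,
\[
\sum_yK(x,y)\frac{h(y)}{h(x)}=\sum_yK(x,y)e^{g(x)(y-x)}+o_M(1),
\]
where $o_M(1)\to0$ as $M\to\infty$, uniformly in $x$ and $n$.

If $D(x)\le\sqrt M$, then $g(x)=\lambda_*+o_M(1)$, and (K3) bounds the right side by $e^{m_{i(x)}}+o_M(1)$. If $D(x)>\sqrt M$, the right side equals $e^{\Lambda_{i(x)}(g(x))}+o_M(1)$ by (K1) and (K2). The same bound then follows from convexity, because $g(x)$ lies between $\lambda_*$ and $\eta_{i(x)}$.

By iteration, the left side of \eqref{upper} is at most $e^{n\,o_M(1)}h(x)/h(y)$. Also, $\log[h(y)/h(x)]=n\int_{x/n}^{y/n}\eta+O(M)+o(n)$. Letting $n\to\infty$ and then $M\to\infty$ proves \eqref{upper}.

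\emph{Step 2: lower bound on $Z$.} We claim that
\begin{equation}
Z\ge\exp\Big[n\bar\mu-n\int_0^a\lambda(\bar\mu)-o(n)\Big].
\label{lower}
\end{equation}
The probability distribution
\begin{equation}
p_i(r)=w_i(r)\,e^{\lambda_i(\bar\mu)r-\bar\mu}
\label{tilt}
\end{equation}
has mean $v_i(\bar\mu)$. Fix a small $\gamma>0$. For each linear piece $[t_1,t_2]$ of $\varphi$, lying in region $i$, run a walk with step law $p_i$ over the indices between $(t_1+\gamma)n$ and $(t_2-\gamma)n$. Start it at $\lfloor n\varphi(t_1+\gamma)\rfloor$. For the flat piece, take $i=L$ and start at $-\lfloor\gamma n\rfloor$ instead.

With probability tending to one, each walk stays within $o(n)$ of its mean, and hence inside its region. By \eqref{tilt}, these paths have total $K$-weight at least $\exp[n\bar\mu-n\int_0^a\lambda(\bar\mu)-C\gamma n]$. Each remaining gap has of order $\gamma n$ bonds and must cover a distance $O(\gamma n)$. We fill it with steps bounded independently of $\gamma$, which by (K1) have total weight at least $e^{-C\gamma n}$. Letting $\gamma\to0$ gives \eqref{lower}.

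By (K1) and \eqref{lower}, $\mathbb P_K(\sum_k|x_{k+1}-x_k|\ge An)\le e^{(C-A)n}$ for all $A$. We may therefore restrict all positions to $[-An,An]$, so that the union bounds below have polynomially many terms. This tail bound also shows that \eqref{shape} implies convergence of the means.

\emph{Step 3: occupation numbers.} Fix $i\in\{B,R\}$ and a small $s$ of either sign. Apply \eqref{upper} with $m_i=\bar\mu-s$, with the other two $m_j$ equal to $\bar\mu$, and with $\eta_j=\lambda_j(m_j)$ for all $j$. Dividing by \eqref{lower} gives
\[
\langle e^{sN_i}\rangle\le e^{n\ell_i[\lambda_i(\bar\mu)-\lambda_i(\bar\mu-s)]+o(n)}
=e^{n[s\rho_i+O(s^2)]+o(n)} .
\]
Chernoff's inequality and $N_L=n-N_B-N_R$ give the second bound in \eqref{shape}.

\emph{Step 4: positions.} Define the decreasing functions
\[
J(y)=\int_y^a\frac1{v(\bar\mu)},\qquad
J_s(y)=\int_y^a\frac{\lambda(\bar\mu+s)-\lambda(\bar\mu)}{s}.
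\]
If $\bar\mu=\mu_c$, then $J(y)=\infty$ for $y<0$. By construction $J(\varphi(t))=1-\max\{t,\theta\}$. Hence
\begin{equation}
J(\varphi(t)+\eps)<1-t<J(\varphi(t)-\eps),\qquad 0\le t\le1.
\label{J}
\end{equation}
Let $t=k/n$. Apply \eqref{upper} with $m_i\equiv\bar\mu$ to the first $k$ bonds and with $m_i\equiv\bar\mu+s$ to the others, taking $\eta_i=\lambda_i(m_i)$. If $\bar\mu+s\ge\mu_c$, this gives
\begin{equation}
\mathbb P_K(x_k=ny)\le\exp\{ns[1-t-J_s(y)]+o(n)\}.
\label{point}
\end{equation}
For $y\le a$, concavity gives $J_s(y)\uparrow J(y)$ as $s\downarrow0$. By \eqref{J} and compactness of $[0,1]$, some $s>0$ satisfies $J_s(\varphi(t)-\eps)\ge1-t+c$ for all $t$. Thus \eqref{point} is exponentially small for $y\le\varphi(t)-\eps$.

Likewise, $J_s\to J$ locally uniformly on $y>0$ as $s\uparrow0$. So for some $s<0$ the right side of \eqref{point} is exponentially small for $y\ge\varphi(t)+\eps$. This finishes the proof when $\bar\mu>\mu_c$.

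Suppose now that $\bar\mu=\mu_c$, so that $d=0$, and let $y\ge\varphi(t)+\eps$. For configurations that avoid $L$ from index $k$ on, \eqref{point} remains valid for small $s<0$. Indeed, on the last $n-k$ bonds we can keep $m_L=\mu_c$ and take $m_B=m_R=\mu_c+s\ge\mu_1$.

In the remaining configurations $x_k\ge\eps n$ and $x_j\le\delta=o(n)$ for some $j>k$. Apply \eqref{upper} with $m_i\equiv\mu_c$, taking $\eta_i\equiv\lambda_*$ between the indices $k$ and $j$, and $\eta=\lambda(\mu_c)$ elsewhere. For given $k,j,x_k,x_j$ the probability is at most
\[
\exp\Big[-n\int_{x_j/n}^{x_k/n}\big(\lambda(\mu_c)-\lambda_*\big)+o(n)\Big].
\]
This is exponentially small, because $\lambda_L(\mu_c)=\lambda_*$ and, by (K3), $\lambda_B(\mu_c),\lambda_R(\mu_c)>\lambda_*$.
\end{proof}

\section{Stationary states}
\label{s:stat}

From now on, $\Lambda_i$, $v_i$, $\mu_c$, $\varphi$ and the related symbols refer to $w_i=e^{-\beta_iV}$. The quantity that decides condensation is
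\begin{equation}
\Gamma=\mu_c-\Lambda_B(0)
=\min_\lambda\,\log\frac{\sum_re^{\lambda r-\beta_LV(r)}}{\sum_re^{-\beta_BV(r)}} .
\label{Gamma}
\end{equation}
It compares the weight of a hot bond of zero mean length with that of a relaxed bond in the bulk.

\subsection{Reversible dynamics}

\begin{theorem}
\label{t:rev}
The conclusions of Proposition \ref{p:shape} hold for $\pi$. Moreover:

(i) There is a unique $\beta_c\in(0,\beta_B)$ such that $\Gamma=0$ at $\beta_L=\beta_c$, and $\Gamma>0$ exactly when $\beta_L<\beta_c$.

(ii) Let $d=0$. If $\beta_L\ge\beta_c$, then $\varphi(t)=at$ and $\rho_L=0$. If $\beta_L<\beta_c$, then
\begin{equation}
\rho_L=\theta=1-\frac{a}{v_B(\mu_c)}>0,\qquad
\varphi(t)=a\,\frac{\max\{t-\theta,0\}}{1-\theta}.
\label{theta}
\end{equation}

(iii) Let $d>0$. Then $\theta=0$ and $v_L(\bar\mu)<a<v_R(\bar\mu)$. Thus the hot layer is always compressed and the cold layer is always stretched.
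\end{theorem}

\begin{proof}
The kernel in \eqref{pi} satisfies (K1) and (K2). Since $V\ge0$, it is at most $e^{-\beta_LV(y-x)}$ for all $x$, and at most $e^{-(\beta_L+\beta_B)V(y-x)/2}$ for $x\notin L$. This gives (K3).

The number $\mu_c$ is continuous and strictly decreasing in $\beta_L$. Pairing $r$ with $-r$ gives
\begin{equation}
e^{\mu_c}\ge\sum_re^{-\beta_L[V(r)+V(-r)]/2},
\label{amgm}
\end{equation}
so $\mu_c\to\infty$ as $\beta_L\to0$. The symmetry of $V$ gives $\Lambda_i'(0)=a>0$, so $\Gamma<0$ at $\beta_L=\beta_B$. This proves (i).

The identity $\Lambda_i'(0)=a$ also shows that $v_i(\mu)-a$ has the sign of $\mu-\Lambda_i(0)$. For $d=0$ we have $T=a/v_B$, and (ii) follows. For $d>0$ we have $\sum_i\ell_i/v_i(\bar\mu)=1=\sum_i\ell_i/a$. Since $\Lambda_L(0)>\Lambda_B(0)\ge\Lambda_R(0)$, either of the inequalities $v_L(\bar\mu)\ge a$ and $v_R(\bar\mu)\le a$ would contradict this equality.
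\end{proof}

To describe the condensate we use two published facts. Consider a centered aperiodic walk on $\Z$ with finite variance $\sigma^2$, and integers $x,y\ge0$ of size $o(\sqrt j)$.

(F1) The probability of going from $x$ to $y$ in $j$ steps while staying nonnegative lies between $cj^{-3/2}$ and $C(1+x)(1+y)j^{-3/2}$ for large $j$. This follows from the uniform asymptotics of Refs.~\cite{VW,Doney}, as stated in Proposition 4.1 of Ref.~\cite{CC}, because renewal functions grow at most linearly.

(F2) Conditioned on that event, with time divided by $j$ and space by $\sigma\sqrt j$, the walk converges in law, in the uniform topology, to the normalized Brownian excursion $\mathbf e$ \cite{CC}.

\begin{theorem}
\label{t:local}
(i) Let $\delta$ be fixed, $\beta_L<\beta_c$ and $\sigma^2=\Lambda_L''(\lambda_*)$. Under $\pi$,
\begin{equation}
n^{-1/2}x_{\lfloor nt\rfloor}\ \Longrightarrow\ -\sigma\sqrt\theta\;\mathbf e(t/\theta)
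\end{equation}
in the topology of uniform convergence on compact subsets of $(0,\theta)$.

(ii) For any parameters, let $k/n\to t$, where $t$ is interior to the piece of $\varphi$ that crosses region $i$ with positive slope. Then, with $p_i$ given by \eqref{tilt},
\begin{equation}
\langle c_k\rangle\to2\sum_{r,r'}\min\{p_i(r)p_i(r'),\,p_i(r+1)p_i(r'-1)\}.
\label{intensity}
\end{equation}
Under the assumptions of (i), this also holds for $t\in(0,\theta)$, with $i=L$.
\end{theorem}

\begin{proof}
(i) Put $P(x,y)=K(x,y)e^{\lambda_*(y-x)-\mu_c}$. By (K3) its row sums are at most $1$, and at most $\varrho=e^{\mu_1-\mu_c}<1$ outside $L$. Within $L$ it is the kernel of the centered walk with step law $p_L$. Let $q_j(x,y)$ be the $P$-weight of the $j$-step paths from $x$ to $y$ inside $L$, and let $I=\Z\cap[\delta-\log n,\delta]$. By (F1),
\begin{equation}
cj^{-3/2}\le q_j(x,y)\le Cj^{-3/2}\log^2n,\qquad x,y\in I,\quad j\ge\log^3n .
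\label{q}
\end{equation}

Let $\tau$ be the last index with $x_\tau\in L$. We first show that $x_\tau\in I$ with probability tending to one. Proposition \ref{p:shape} gives $\tau/n\to\theta$ and $x_{\tau+1}/n\to0$ in probability. So take $m\ge\theta n/2$ and $u\le\delta<u'\le\theta n/4$. Counting only paths that make a loop at $0$ and then reach $u'$ by unit steps, we get
\[
Z\ge cn^{-3/2}e^{\mu_c(m+1-u')}\,w_-(1)^{u'}K^{n-m-1}(u',an).
\]
Since $K^m(0,u)\le e^{\mu_cm-\lambda_*u}$ and $\delta$ is fixed, it follows that
\[
\pi(\tau=m,\,x_m=u,\,x_{m+1}=u')\le Cn^{3/2}e^{C(u'-u)}w_+(u'-u).
\]
By (K1), the sum over all such $m,u,u'$ with $u'-u>\log n$ tends to zero, as required.

Now condition on $\tau=m=\theta n+o(n)$ and $x_m=u\in I$. The law of $(x_0,\dots,x_m)$ is its $P$-weight divided by $P^m(0,u)\ge cn^{-3/2}$. Hence any set of paths of weight $o(n^{-3/2})$ may be discarded. By (K1), we may discard the paths with a step longer than $\log n$. We may also discard those with more than $\log^2n$ points outside $L$, whose weight is at most $\varrho^{\log^2n}$. Call a maximal block of consecutive particles in $L$ a \emph{run}. In the remaining paths every run begins and ends in $I$, and the longest has at least $m/(2\log^2n)$ steps.

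We next bound the total weight of the paths, of any length, that join two given points of $I$ with no step longer than $\log n$. The part before the last run is either trivial or ends with a step from outside $L$, so it has total weight at most $\sum_{j\ge0}\varrho^j$. The last run contributes at most $\sum_jq_j\le C\log^3n$, by \eqref{q}. The total is therefore at most $C\log^3n$.

Suppose that a second run has at least $\sqrt n$ steps. Cut out this run and the longest one, and apply the preceding bound to the three pieces left. The length of the longest run is determined by the other lengths. So these paths have weight at most
\[
C|I|^4(\log^3n)^3\,\log^4n\,\Big(\frac{m}{2\log^2n}\Big)^{-3/2}\sum_{j\ge\sqrt n}j^{-3/2}=o(n^{-3/2}).
\]
Thus, with probability tending to one, a single run contains all but $o(n)$ of the indices up to $m$. Given its index set and its endpoints in $I$, this run is a $p_L$-bridge conditioned to stay in $L$. Now (F2) proves (i).

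(ii) Consider the block of indices $k-m,\dots,k+m$. Take $m=\lfloor\gamma n\rfloor$, with $\gamma$ small, on a piece of positive slope, and $m=\lfloor n^{3/4}\rfloor$ in the condensate. By Proposition \ref{p:shape} or part (i), respectively, the slope $(x_{k+m}-x_{k-m})/(2m)$ tends to $v_i(\bar\mu)$ in probability. Also, with probability tending to one, the block lies in region $i$ at distance more than $2m^{3/5}$ from the other regions.

Given such endpoints, and given that it lies in region $i$, the block is a random walk bridge conditioned to stay there. Tilt the step law so that its mean equals the slope. This leaves the bridge unchanged, and the tilted law tends to $p_i$. By the local limit theorem, which is uniform for tilts in a compact set, the prescribed endpoint has probability at least $cm^{-1/2}$. A deviation of $m^{3/5}$ from the chord has probability at most $Cme^{-cm^{1/5}}$. The conditioning to stay in the region is therefore negligible.

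The local limit theorem then shows that $r=x_k-x_{k-1}$ and $r'=x_{k+1}-x_k$ converge in law to independent variables with law $p_i$. Away from the interfaces,
$c_k^\pm=\min\{1,p_i(r\pm1)p_i(r'\mp1)/[p_i(r)p_i(r')]\}$.
Averaging these bounded functions gives \eqref{intensity}.
\end{proof}

\subsection{Irreversible dynamics}

Adding an affine function to $V$ changes $H$ by a constant and leaves the rates \eqref{irr} unchanged. We use this freedom to set
\begin{equation}
\bar V=\frac{V(1)+V(-1)}2,\qquad
U(r)=V(r)-\bar V-\frac{V(1)-V(-1)}2\,r,\qquad \kappa=-U(0).
\end{equation}
Then $U(\pm1)=0$. By convexity, $\kappa\ge0$ and $U(r)\ge0$ for $r\ne0$. The increments $b_l^\pm=U(\pm(l+1))-U(\pm l)$ satisfy $\kappa=b_0^\pm\le b_1^\pm\le\cdots$.

For a bond $(x,y)$, let $u=\min\{x,y\}$ and let $\pm$ be the sign of $y-x$. Define
\begin{equation}
W(x,y)=-\kappa\beta(u)+\sum_{l=0}^{|y-x|-1}\beta(u+l)\,b_l^\pm .
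\label{W}
\end{equation}
The sum is the work needed to open the bond by pulling its upper end, with each step weighted by the local inverse temperature.

Let $K^\sharp=e^{-W}$ and $\pi^\sharp=\mathbb P_{K^\sharp}$. Since $\beta$ is nondecreasing, for $r=y-x\ne0$ we have
\begin{equation}
\beta(u)U(r)\le W(x,y)\le\beta_RU(r),
\label{Wb}
\end{equation}
while $W(x,x)=-\kappa\beta(x)$. Thus $K^\sharp$ satisfies (K1), and it satisfies (K2) with $w_i^\sharp=e^{-\beta_iU}$.

Let $\pi^\flat$ be the law of the $n$-step walk with centered step law $e^{\lambda_*r-\beta_LV(r)-\mu_c}$, started at $0$ and conditioned to stay nonpositive and end at $0$. We write $\preceq$ for stochastic domination in the coordinatewise order of $\Z^N$.

\begin{theorem}
\label{t:comp}
For every $N$ the dynamics \eqref{irr} is positive recurrent, and its unique stationary state $\nu$ satisfies
\begin{equation}
\pi^\flat\preceq\nu\preceq\pi^\sharp .
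\label{sandwich}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: an inequality for $W$.} Put $F_z(A)=\min\{\beta(z)A,\beta(z+1)A\}$. As a minimum of linear functions, it satisfies $F_z(A)+F_z(A')\le F_z(A+A')$. If $x_j=z$ and $\Delta H=H(\bx^{j,+})-H(\bx)$, then \eqref{irr} and $\beta(z)\le\beta(z+1)$ give
\begin{equation}
c_j^-(\bx^{j,+})=c_j^+(\bx)\,e^{F_z(\Delta H)} .
\label{ratio}
\end{equation}

We claim that moving one end of a bond from $z$ to $z+1$ changes $W$ and $U$ so that
\begin{equation}
\Delta W\le F_z(\Delta U).
\label{key}
\end{equation}
Let $D=|y-x|$ before the move. We omit the superscript of $b_l$, which is fixed by the orientation of the bond when its length is nonzero. If the moving end is the upper one, or if $D=0$, then $\Delta U=b_D\ge0$ and $\Delta W=\beta(z)b_D$. So \eqref{key} is an equality. Otherwise $z=u$, $D\ge1$ and $\Delta U=-b_{D-1}\le0$. In this case
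\[
\Delta W=-\kappa\beta(z+1)-\sum_{l=1}^{D-1}\beta(z+l)(b_l-b_{l-1})
\le-\beta(z+1)b_{D-1}=F_z(\Delta U).
\]
This proves \eqref{key}.

Now add \eqref{key} over the two bonds of particle $j$. Their increments $\Delta U$ sum to $\Delta H$, so \eqref{ratio} gives
\begin{equation}
\hat c_j^-(\bx^{j,+}):=c_j^+(\bx)\frac{\pi^\sharp(\bx)}{\pi^\sharp(\bx^{j,+})}\le c_j^-(\bx^{j,+}).
\label{chat}
\end{equation}

\emph{Step 2: coupling.} Let $X$ be the process \eqref{irr}. Let $X^\sharp$ have rates $c_j^+$ and $\hat c_j^-$; it is reversible for $\pi^\sharp$ by construction. Let $X^\flat$ be the Metropolis chain at inverse temperature $\beta_L$, with both ends pinned at $0$ and with jumps to positive sites suppressed; it is reversible for $\pi^\flat$. All three chains are irreducible and have jump rates at most one.

By convexity of $V$, at fixed $x_j$ the rate $c_j^+$ is nondecreasing in $x_{j-1}$ and $x_{j+1}$, and $c_j^-$ is nonincreasing in them. The temperature does not affect this property, because it depends only on $x_j$.

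Start all moving particles at $0$. Attach a rate-one Poisson clock to each pair $(j,\pm)$. When it rings, use one uniform random variable to accept or reject the jump in all three chains. The order between two chains could only be broken at a coordinate where they agree. At such a coordinate, monotonicity and \eqref{chat} show that the higher chain has an upward rate at least as large, and a downward rate at most as large, as the lower chain. For the pair $X^\flat,X$ we also use that a common position is nonpositive, and so lies in $L$. Hence $X^\flat(t)\le X(t)\le X^\sharp(t)$ for all $t$.

The two outer chains converge in law, so the laws of $X(t)$ are tight. An irreducible chain with this property is positive recurrent. Letting $t\to\infty$ gives \eqref{sandwich}.
\end{proof}

We mark with $\sharp$ the quantities of Sec.~\ref{s:macro} built from $w_i^\sharp$. Since $U-V$ is affine,
\begin{equation}
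\mu_c^\sharp=\mu_c+\beta_L\bar V,\qquad v_i^\sharp(\mu)=v_i(\mu-\beta_i\bar V).
\label{shift}
\end{equation}

\begin{theorem}
\label{t:irr}
Assume that
\begin{equation}
e^{\beta_R\kappa}-e^{\beta_L\kappa}<\sum_{r\ge1}e^{\lambda_*^\sharp r}\big(e^{-\beta_LU(r)}-e^{-\beta_BU(r)}\big).
\label{cond}
\end{equation}

(i) For every $\eps>0$ and large $n$, with $\nu$-probability at least $1-e^{-cn}$, we have $N_L/n\ge\rho_L^\sharp-\eps$ and $x_k/n\le\varphi^\sharp(k/n)+\eps$ for all $k$.

(ii) If $d=0$ and $\Gamma>(\beta_B-\beta_L)\bar V$, then
\begin{equation}
\rho_L^\sharp=\theta^\sharp=1-\frac{a}{v_B\big(\mu_c-(\beta_B-\beta_L)\bar V\big)}>0 .
\label{thetasharp}
\end{equation}
For any $A_n\to\infty$, with $\nu$-probability tending to one, at least $(\theta^\sharp-\eps)n$ particles lie in $[-A_n\sqrt n,\delta]$.

(iii) For any fixed $V$, $\beta_B$, $\beta_R$ and $d$, both \eqref{cond} and $\Gamma>(\beta_B-\beta_L)\bar V$ hold for all sufficiently small $\beta_L$. Moreover, $\rho_L^\sharp\to1$ as $\beta_L\to0$.
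\end{theorem}

\begin{proof}
We check (K3) for $K^\sharp$. For $x\in L$, \eqref{Wb} gives $K^\sharp(x,y)\le w_L^\sharp(y-x)$, which is the required bound. For $x\notin L$, it bounds the sum in (K3) by
\[
e^{\mu_1^\sharp}:=e^{\beta_R\kappa}+\sum_{r<0}e^{\lambda_*^\sharp r-\beta_LU(r)}+\sum_{r>0}e^{\lambda_*^\sharp r-\beta_BU(r)} .
\]
This number also bounds $e^{\Lambda_i^\sharp(\lambda_*^\sharp)}$ for $i=B,R$. Condition \eqref{cond} says exactly that $\mu_1^\sharp<\mu_c^\sharp$. So Proposition \ref{p:shape} applies to $\pi^\sharp$. The event in (i) is decreasing, so (i) follows from $\nu\preceq\pi^\sharp$.

Formula \eqref{thetasharp} follows from \eqref{mubar} and \eqref{shift}, as in Theorem \ref{t:rev}. By (F2) and $\pi^\flat\preceq\nu$, we have $\nu(\min_kx_k<-A_n\sqrt n)\to0$. This proves (ii).

For (iii), we first show that $\lambda_*^\sharp\to0$ as $\beta_L\to0$. By definition, $\sum_rr\,e^{\lambda_*^\sharp r-\beta_LU(r)}=0$. If $\lambda_*^\sharp\le-\eps$ along a sequence, the terms with $r>0$ would have a bounded sum, while those with $r<0$ would have a diverging sum. The case $\lambda_*^\sharp\ge\eps$ is excluded in the same way.

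By Fatou's lemma, the right side of \eqref{cond} therefore has lower limit at least $\sum_{r\ge1}(1-e^{-\beta_BU(r)})=\infty$. The left side stays bounded. Finally, \eqref{amgm} gives $\Gamma\to\infty$ and $\bar\mu^\sharp\ge\mu_c^\sharp\to\infty$. Hence $\rho_B^\sharp$ and $\rho_R^\sharp$ tend to zero.
\end{proof}

\subsection{Harmonic and FPUT potentials}

For the harmonic potential, Poisson summation gives
\[
\Lambda_i(\lambda)=a\lambda+\frac{\lambda^2}{2\beta_ig_2}+\frac12\log\frac{2\pi}{\beta_ig_2}
+\log\Big[1+2\sum_{l\ge1}e^{-2\pi^2l^2/(\beta_ig_2)}\cos\frac{2\pi l\lambda}{\beta_ig_2}\Big].
\]
For $\beta_ig_2\le0.1$, the last term and its derivative are below $10^{-80}$ in absolute value. Up to this correction, $\beta_ig_2(v_i^2-a^2)-\log\beta_i$ takes the same value in the three regions. For $d=0$ we obtain
\begin{equation}
2\Gamma=\log\frac{\beta_B}{\beta_L}-\beta_Lg_2a^2,\qquad
\theta=1-\Big(1+\frac{2\Gamma}{\beta_Bg_2a^2}\Big)^{-1/2}\quad\text{when }\Gamma>0.
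\label{harm}
\end{equation}
The bound $\theta^\sharp$ is given by the same formula, with $2\Gamma$ replaced by $2\Gamma-(\beta_B-\beta_L)g_2(a^2+1)$.

Take the values of Ref.~\cite{CCGR}, namely $a=10$, $g_2=1$, $\beta_B=0.03$ and $\beta_R=0.1$, with $\delta$ fixed. Then \eqref{harm} gives $\beta_c\approx0.0105$. The three values $\beta_L=0.001$, $0.005$, $0.01$ used there all lie in the condensed phase of the reversible dynamics, with $\theta\approx0.310$, $0.164$, $0.016$.

For the irreversible harmonic dynamics, $U(r)=(r^2-1)/2$ and $\lambda_*^\sharp=0$. At $\beta_L=0.001$ the left side of \eqref{cond} is below $0.06$, and the single term $r=10$ on the right exceeds $0.7$. Theorem \ref{t:irr} then gives condensation with $\theta^\sharp>0.056$. Our criterion does not cover the other two values of $\beta_L$.

For the FPUT potential with $g_4=1$ and the same other parameters, direct summation gives $1<e^{\Lambda_B(0)}<6$. Expanding the polynomial gives
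\[
V(r)-V'(0)r\ge2550+50.5\,r^2,\qquad
\frac{V(r)+V(-r)}2=2550+150.5\,r^2+\frac{r^4}4 .
\]
At $\beta_L=10^{-3}$, the choice $\lambda=\beta_LV'(0)$ shows that
$e^{\mu_c}\le e^{-2.55}(1+\sqrt{\pi/0.0505})<1$.
At $\beta_L=10^{-4}$, Jensen's inequality applied to the terms $|r|\le5$ of \eqref{amgm} shows that $e^{\mu_c}\ge11e^{-0.41}>7$. Therefore
\begin{equation}
10^{-4}<\beta_c<10^{-3}.
\end{equation}
All three simulated values of $\beta_L$ are thus in the phase where the reversible chain has $\varphi(t)=at$. This is consistent with the nearly linear profiles reported in Ref.~\cite{CCGR}. A bath ten times hotter than the hottest one used there makes the reversible FPUT chain condense.

\section{Conclusions}
\label{s:concl}

The clustering observed in Ref.~\cite{CCGR} persists in the thermodynamic limit. For the reversible dynamics with thin layers it is a sharp transition, decided by the sign of $\Gamma$. When the layers have fixed width, the condensate lies to the left of the pinned particle, and its typical depth and its fluctuations are both of order $\sqrt N$. This matches the description of the simulated clusters. The contrast between the two potentials is explained by their different thresholds.

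For the irreversible dynamics we proved that the stationary state exists and is unique. We also proved that a sufficiently hot bath captures a fraction of the particles arbitrarily close to one, for every potential in our class. The exact profile and threshold of this dynamics remain open, as does the absence of condensation at small temperature differences. Since the bound $\nu\preceq\pi^\sharp$ uses only the convexity of $V$ and the monotonicity of $\beta$, it may also be useful for temperature profiles other than steps.

\begin{thebibliography}{99}
\bibitem{LLP} S. Lepri, R. Livi, and A. Politi, Phys. Rep. \textbf{377}, 1 (2003).
\bibitem{Dhar} A. Dhar, Adv. Phys. \textbf{57}, 457 (2008).
\bibitem{GR} C. Giberti and L. Rondoni, Phys. Rev. E \textbf{83}, 041115 (2011).
\bibitem{Landauer} R. Landauer, Phys. Rev. A \textbf{12}, 636 (1975).
\bibitem{CCGR} E. N. M. Cirillo, M. Colangeli, C. Giberti, and L. Rondoni, \emph{Dynamics of stochastic chains with harmonic and FPUT potentials}, arXiv:2510.26820 (2025).
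\bibitem{SKL} A. M. Skvortsov, L. I. Klushin, and F. A. M. Leermakers, Europhys. Lett. \textbf{58}, 292 (2002).
\bibitem{FS} T. Funaki and H. Sakagawa, Adv. Stud. Pure Math. \textbf{39}, 173 (2004).
\bibitem{BFO} E. Bolthausen, T. Funaki, and T. Otobe, Probab. Theory Relat. Fields \textbf{143}, 441 (2009).
\bibitem{DE} P. Dupuis and R. S. Ellis, Probab. Theory Relat. Fields \textbf{91}, 153 (1992).
\bibitem{CGZ} F. Caravenna, G. Giacomin, and L. Zambotti, Electron. J. Probab. \textbf{11}, 345 (2006).
\bibitem{Holley} R. Holley, Commun. Math. Phys. \textbf{36}, 227 (1974).
\bibitem{Liggett} T. M. Liggett, \emph{Interacting Particle Systems} (Springer, New York, 1985).
\bibitem{VW} V. A. Vatutin and V. Wachtel, Probab. Theory Relat. Fields \textbf{143}, 177 (2009).
\bibitem{Doney} R. A. Doney, Probab. Theory Relat. Fields \textbf{152}, 559 (2012).
\bibitem{CC} F. Caravenna and L. Chaumont, \emph{An invariance principle for random walk bridges conditioned to stay positive}, Electron. J. Probab. \textbf{18}, no.~60 (2013), arXiv:1204.6148.
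\end{thebibliography}

\end{document}
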